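\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\bE}{\mathbf E}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dett}{{\textstyle\det_2}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\remark}{\noindent{\bf Remark: }}
\newcommand{\qed}{\hfill$\square$\bigskip}

\title{Strong Solutions of the Monge-Amp\`ere Equation on Wiener Space for Measurable Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
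\maketitle

\noindent{\bf Abstract:}
{\small Let $(W,\mu,H)$ be an abstract Wiener space and let $T=I_W+\nabla\phi$ be the optimal transport of $K\cdot\mu$ to $L\cdot\mu$. We prove that $\phi$ has a second Sobolev derivative with integrable Hilbert-Schmidt norm, that $\calL\phi$ is an integrable function, and that the Monge-Amp\`ere equation holds with the true Carleman-Fredholm Jacobian. The only hypothesis is a growth condition on the moments of $K^{\pm1}$ and $L^{\pm1}$; no smoothness or convexity is assumed. If the densities are bounded above and away from zero, then $\phi\in\DD_{p,2}$ for some $p>1$. For $K=1$ and $\dim W\ge2$, exponential integrability of $L^p$ and $L^{-q}$ guarantees the first conclusions if and only if $1/p+1/q\le2$. The proof rests on an optimal stopping problem for the Ornstein-Uhlenbeck process, which gives estimates independent of the dimension.}

\section{Introduction}

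The map which solves Monge's problem with quadratic cost on $\R^n$ is the gradient of a convex function, by the theorems of Brenier \cite{Br} and McCann \cite{Mc1}. Feyel and \"Ust\"unel \cite{FU1} carried this theory over to an abstract Wiener space $(W,\mu,H)$, with the cost $|x-y|_H^2$. There the optimal map from $K\cdot\mu$ to $L\cdot\mu$ has the form $T=I_W+\nabla\phi$, and it should satisfy the Monge-Amp\`ere equation
\begin{equation}\label{MA}
L\circ T\;\dett(I_H+\nabla^2\phi)\exp\Big\{-\calL\phi-\frac12|\nabla\phi|_H^2\Big\}=K .
\end{equation}
Their construction, however, gives $\phi$ only one derivative. For densities bounded above and away from zero they obtained an inequality in place of (\ref{MA}), with a lower limit of determinants in place of the determinant and with the singular part of $\calL\phi$ discarded. We call $\phi$ a \emph{strong solution} if $\phi\in\DD_{1,2}$, $\calL\phi\in L^1(\mu)$ and (\ref{MA}) holds almost surely.

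Bogachev and Kolesnikov \cite{BK1} proved the equality for the absolutely continuous parts of $\nabla^2\phi$ and $\calL\phi$, for a density of finite entropy which is bounded from below. As they point out in \cite{BK2}, this does not identify $\calL\phi$ with its absolutely continuous part. Solutions with Sobolev second derivatives were found for log-concave densities \cite{FU2}, for densities of finite Fisher information \cite{BK2}, and under related hypotheses in \cite{FN,U}. All these results assume convexity or differentiability of the densities.

On $\R^n$ no such assumption is needed. De Philippis and Figalli \cite{DF} proved $W^{2,1}$ regularity when the determinant lies between two positive constants, and this was improved to $W^{2,1+\eps}$ in \cite{DFS,Sch}. The best exponent is the subject of the recent preprints \cite{LYYZ,X}. The arguments of \cite{DF,DFS,Sch} normalize and cover sections of a convex function, so their constants depend on $n$. On the Wiener space one has to control infinitely many eigenvalues of the Hessian at once.

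In this paper we prove that $\phi$ is a strong solution as soon as
\begin{equation}\label{cond}
\sum_{k\ge1}\frac1{\sqrt{N_k\log(eN_k)}}=\infty,\qquad
N_k=\|K\|_k\,\|1/K\|_k\,\|L\|_k\,\|1/L\|_k ,
\end{equation}
where $\|\cdot\|_k$ is the norm of $L^k(\mu)$. This condition of Carleman type involves only the laws of $K$ and $L$. It covers the bounded densities of \cite{FU1} and allows $N_k$ to grow like $k^2\log k$.

Section \ref{prelim} fixes the notations. In Section \ref{stopping} we replace $\phi$ by its smallest majorant $v$ with $-\calL v\le t$. This operation preserves $1$-convexity, and the Jacobian of $v$ can be bounded from below along the paths of the Ornstein-Uhlenbeck process. The construction itself is classical under the name of partial balayage \cite{GS}. The idea of using it as a dimension-free Calder\'on-Zygmund decomposition is borrowed from recent work of Ouyang, Spector and Stockdale on the Riesz transforms, and the observation that envelopes preserve subsolutions is in the spirit of \cite{ALL}. An obstacle problem of another kind, in transverse variables, appears in \cite{X}.

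Section \ref{ineq} contains the main estimate, a modulus of uniform integrability for $\calL\phi$ which does not depend on the dimension. In Section \ref{equation} we pass to the Wiener space and prove the main result, Theorem \ref{main}.

Section \ref{sharp} shows that (\ref{cond}) cannot be weakened by more than its logarithmic factor. In particular it is exact on the scale of exponential integrability, including the endpoint. We do not know whether the logarithm can be removed. The example is a staircase laminate, a technique taken from \cite{CFM,AFS}; for earlier counterexamples to Sobolev regularity see \cite{Wa,Mo}.

\section{Preliminaries and notations}\label{prelim}

We write $E$ for the expectation under $\mu$, and $E[\,\cdot\,;S]$ for the integral over a set $S$. Fix an orthonormal basis $(e_i)$ of $H$ contained in $W^\star$. Let $\pi_n$ be the projection on the span of $e_1,\dots,e_n$, and let $V_n$ be the $\sigma$-algebra it generates. For $p\ge1$, $\DD_{p,k}$ is the completion of the smooth cylindrical functions for the norm $\sum_{j\le k}\|\nabla^j\phi\|_p$, tensors being measured in the Hilbert-Schmidt norm. The Ornstein-Uhlenbeck semigroup is $P_r=e^{-r\calL}$, so that $-\calL=\Delta-x\cdot\nabla$ on $\R^n$. For $\phi\in\DD_{2,1}$, $\calL\phi$ is understood as a distribution. A function $\phi$ on $\R^n$ is $1$-convex if $\phi+|x|^2/2$ is convex. On $W$ the same is required along $H$, as in \cite{FU1}; this class is convex and closed under convergence in probability. Unless otherwise stated, $C$ and $c$ are positive absolute constants.

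Let $\Xi\ge-I$ be a symmetric Hilbert-Schmidt operator, let $\lambda_i$ be the eigenvalues of $I+\Xi$, and let $h$ be a vector. Put
$$
\calD(\Xi,h)=-\log\dett(I+\Xi)+\frac12|h|^2=\sum_i(\lambda_i-1-\log\lambda_i)+\frac12|h|^2 .
$$
This function is nonnegative, convex and lower semicontinuous. The inequalities $\lambda\le2(\lambda-1-\log\lambda)+2$ and $(\lambda-1)^2\le2\max(1,\lambda)(\lambda-1-\log\lambda)$ give
\begin{equation}\label{elem}
I+\Xi\le(2\calD+2)I,\qquad \|\Xi\|_{HS}^2+|h|^2\le(2\calD+1)^2 .
\end{equation}
To a $1$-convex function $\phi$ we attach
$$
a=-\calL\phi,\qquad d=\calD(\nabla^2\phi,\nabla\phi),\qquad U=1+d,\qquad f=\La(\phi)=e^{a-d}.
$$
Thus $\La(\phi)$ is the Gaussian Jacobian in (\ref{MA}), and $a\ge\log f$. On $\R^n$, the second derivatives in these pointwise expressions are those of Alexandrov, and
$$
\log\La(\phi)=\log\det(I+\nabla^2\phi)-x\cdot\nabla\phi-\tfrac12|\nabla\phi|^2 .
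$$

We use the following known results.
\begin{enumerate}
\item[(A)] If $\phi$ is finite and $1$-convex on $\R^n$ and $T=I+\nabla\phi$, then $E[\chi\circ T\,\La(\phi)]\le E[\chi]$ for Borel $\chi\ge0$. If $K,L>0$ are probability densities on $(\R^n,\mu)$ with finite second moments, the optimal map from $K\cdot\mu$ to $L\cdot\mu$ is of this form, and $\La(\phi)=K/L\circ T$ a.e. (\cite{Br,Mc1} and \cite[Section 4]{Mc2}).
\item[(B)] If $K,L$ are probability densities of finite entropy on $W$, then
$$d_H^2(K\cdot\mu,L\cdot\mu)=\inf\int|x-y|_H^2\,d\gamma<\infty,$$
the infimum being over the couplings $\gamma$. It is attained by a unique coupling, which is carried by the graph of an almost surely invertible map $T=I_W+\xi$, $\xi:W\to H$ (\cite[Corollary 3.1 and Theorem 6.1]{FU1}).
\end{enumerate}

\section{Construction of the envelope}\label{stopping}

In this section $W=\R^n$, $\phi\in C_c^\infty(\R^n)$, and $I+\nabla^2\phi\ge c_0I$ for some $c_0\in(0,1]$. Let $X_r^x=e^{-r}x+Z_r$ be the Ornstein-Uhlenbeck process, with generator $-\calL$. We write $\bE$ or $\bE_x$ for its expectation. For $t>0$ define
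$$
v_t(x)=\sup_\tau\bE\big[\phi(X_\tau^x)-t\tau\big],\qquad O_t=\{v_t>\phi\},
$$
where $\tau$ runs over the integrable stopping times. Let $\tau_t$ be the exit time from $O_t$, and put $g_t=\La(v_t)$.

\begin{lemma}\label{env}
The set $O_t$ is open and bounded, and $\tau_t$ is optimal. The function $v_t$ is $C^{1,1}$ with compact support, and $I+\nabla^2v_t\ge c_0I$. On $O_t$ it is smooth and $-\calL v_t=t$. Outside $O_t$ we have $a\le t$ and $\nabla v_t=\nabla\phi$. Moreover, for $\theta\in[0,1]$,
\begin{equation}\label{cons}
E[t-a\,;O_t]=0,\qquad E\big[\La((1-\theta)\phi+\theta v_t)\,;O_t\big]=E[f\,;O_t].
\end{equation}
\end{lemma}

\proof
For fixed $\tau$, the function $x\mapsto\bE[\phi(X_\tau^x)-t\tau]$ has gradient $\bE[e^{-\tau}\nabla\phi(X_\tau^x)]$ and Hessian $\bE[e^{-2\tau}\nabla^2\phi(X_\tau^x)]\ge-(1-c_0)I$. Hence $v_t$ is Lipschitz and $I+\nabla^2v_t\ge c_0I$.

Let $\zeta\ge0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $R$, the function $b=\|\phi\|_\infty\zeta(R^{-1}\log|x|)$ satisfies $b\ge\phi$ and $-\calL b\le t$. Dynkin's formula gives $v_t\le b$. So $v_t$ has compact support and $O_t$ is bounded.

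By the general theory of optimal stopping \cite[Chapters I and III]{PS}, $\tau_t$ is optimal, $v_t(X_r)-tr$ is a supermartingale, and it is a martingale until $\tau_t$. Thus $-\calL v_t\le t$ as distributions, with equality on $O_t$, where $v_t$ is therefore smooth. The Hessian of $v_t$ is bounded from below and its trace is bounded from above, so $v_t\in C^{1,1}$.

If $a(x)>t$, waiting for a short time is better than stopping, so $x\in O_t$. Outside $O_t$ the function $v_t-\phi$ is minimal, so its gradient vanishes there and its Hessian vanishes a.e. Consequently
\begin{equation}\label{bal}
-\calL(v_t-\phi)=(t-a)1_{O_t}\quad\text{a.e.},
\end{equation}
which gives the first identity in (\ref{cons}). For $\phi_\theta=(1-\theta)\phi+\theta v_t$, the map $I+\nabla\phi_\theta$ is a bi-Lipschitz bijection of $\R^n$. Hence $E[\La(\phi_\theta)]=1=E[f]$. Since $\La(\phi_\theta)=f$ a.e. outside $O_t$, the second identity follows.
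\qed

The next lemma says that the Jacobian of the envelope is larger than that of $\phi$ at the exit point, by a factor which measures the gap between $a$ and $t$.

\begin{lemma}\label{gain}
On the complement of $O_t$ put $F_t=f\,\big(1+\frac{t-a}{2U}\big)$. For $x\in O_t$ and $G>0$,
$$
\log^+\frac G{g_t(x)}\le\bE_x\Big[\log^+\frac G{F_t(X_{\tau_t})}\Big].
$$
\end{lemma}

\proof
We drop the index $t$. Differentiating $-\calL v=t$ on $O$ gives $-\calL\nabla v=\nabla v$ and $-\calL\nabla^2v=2\nabla^2v$, entry by entry. Put $B=I+\nabla^2v$. By the convexity of $\calD$,
$$
-\calL\,\calD(\nabla^2v,\nabla v)\ge2\tr\big((I-B^{-1})(B-I)\big)+|\nabla v|^2\ge0 .
$$
So $\log g=t-\calD(\nabla^2v,\nabla v)$ is bounded and superharmonic on $O$.

Let $\sigma_j$ be the exit time from $\{v-\phi>1/j\}$. Then $\sigma_j<\tau$ and $\sigma_j\uparrow\tau$. The sequence $e^{-2\sigma_j}\nabla^2v(X_{\sigma_j})$ is a bounded martingale, so $B(X_{\sigma_j})$ converges almost surely to a matrix $B_*$. We compare $B_*$ with $A_*=I+\nabla^2\phi(X_\tau)$.

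Freeze the stopping time $\tau$ which is optimal for a point $y\in O$. Then $z\mapsto\bE[\phi(X_\tau^z)-t\tau]$ is a smooth minorant of $v$ which touches it at $y$. Hence $\nabla^2v(y)\ge\bE_y[e^{-2\tau}\nabla^2\phi(X_\tau)]$. By the strong Markov property,
$$
e^{-2\sigma_j}\nabla^2v(X_{\sigma_j})\ge\bE_x\big[e^{-2\tau}\nabla^2\phi(X_\tau)\,\big|\,\mathcal F_{\sigma_j}\big].
$$
The pair $(\tau,X_\tau)$ is measurable for $\bigvee_j\mathcal F_{\sigma_j}$, so in the limit $B_*\ge A_*$. Also $\nabla v(X_{\sigma_j})\to\nabla\phi(X_\tau)$, and the equation $-\calL v=t$ yields $\tr(B_*-A_*)=t-a(X_\tau)$. With (\ref{elem}),
$$
\lim_j\frac{g(X_{\sigma_j})}{f(X_\tau)}=\frac{\det B_*}{\det A_*}\ge1+\tr\big(A_*^{-1}(B_*-A_*)\big)\ge1+\frac{t-a}{2U}(X_\tau).
$$
Finally $\log^+(G/g(X_{\sigma_j}))$ is a bounded submartingale, and we let $j\to\infty$.
\qed

The exit points lie on $\partial O_t$, but their law becomes explicit after integration in $t$. Define the measure $\omega_t$ and the function $a^*$ by
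$$
\omega_t(\chi)=\int_{O_t}\bE_x[\chi(X_{\tau_t})]\,d\mu(x),\qquad a^*(x)=\sup\{t>0:x\in O_t\},
$$
with $\sup\emptyset=0$. The function $t\mapsto v_t(x)$ is convex and nonincreasing, and it equals $\phi(x)$ for $t>\max a$. Therefore $O_t=\{a^*>t\}$, and $a\le a^*$ on $\{a^*>0\}$.

\begin{lemma}\label{exit}
For every Borel function $F\ge0$ on $(0,\infty)\times\R^n$,
$$
\int_0^\infty\omega_t(F(t,\cdot))\,dt=E\big[(a^*-a)\,F(a^*,\cdot)\,;a^*>0\big].
$$
\end{lemma}

\proof
It suffices to take $F(t,x)=1_{\{t>s\}}\chi(x)$, with $s>0$ and $\chi\in C_c^\infty$. Put $m_t(x)=\bE_x[\tau_t]$. Since $\tau_t$ is optimal, $-m_t(x)$ is a subgradient of $t\mapsto v_t(x)$. Hence $v_s-\phi=\int_s^\infty m_t\,dt$. Dynkin's formula and the reversibility of $X$ under $\mu$ give
$$
\omega_t(\chi)-E[\chi;O_t]=-\int\bE_x\Big[\int_0^{\tau_t}\calL\chi(X_r)\,dr\Big]d\mu(x)=-E[m_t\,\calL\chi].
$$
Integrating over $t>s$ and using (\ref{bal}), we get
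$$
\int_s^\infty\omega_t(\chi)\,dt=E[\chi\,(a^*-s);O_s]+E[\chi\,(s-a);O_s]=E[\chi\,(a^*-a);a^*>s].
$$
\qed

\section{Some inequalities}\label{ineq}

We remain on $\R^n$. The first lemma is a statement about derivatives at a single point.

\begin{lemma}\label{alg}
There is an absolute constant $C_0$ with the following property. Suppose that $\phi$ and $v$ are twice differentiable at $x$, with Hessians $>-I$. Let $0<\theta\le1/2$ and $\phi_\theta=(1-\theta)\phi+\theta v$. If, at $x$,
$$
\theta\log\frac{\La(\phi)}{\La(v)}\le1\qquad\text{and}\qquad\La(\phi_\theta)\le2\La(\phi),
$$
then $\theta(\calL\phi-\calL v)\le C_0U$ at $x$.
\end{lemma}

\proof
Put $A_\theta=I+\nabla^2\phi_\theta$, $R=A_0^{-1/2}A_\theta A_0^{-1/2}$, $h=\nabla\phi_\theta-\nabla\phi$ and $\ell(\theta)=\log\La(\phi_\theta)$. Direct computation gives
\begin{align}
\calD(R^{-1}-I,h)&=\ell(\theta)-\ell(0)-\theta\ell'(\theta),\label{id1}\\
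\theta(\calL\phi-\calL v)&=\ell(\theta)-\ell(0)+\calD(R-I,h)+\tr\big(\nabla^2\phi\,(R-I)\big)+\nabla\phi\cdot h.\label{id2}
\end{align}
The hypotheses give $\ell(\theta)-\ell(0)\le1$ and $\theta(\ell(\theta)-\ell(1))\le3/2$. Since $\ell$ is concave,
$$
-\theta\ell'(\theta)\le\frac{\theta(\ell(\theta)-\ell(1))}{1-\theta}\le3 .
$$
By (\ref{id1}), $\calD(R^{-1}-I,h)\le4$. So the eigenvalues of $R^{-1}$ lie in $[e^{-5},10]$, and $\|R-I\|_{HS}$, $|h|$ and $\calD(R-I,h)$ are bounded by an absolute constant. By (\ref{elem}) and the Cauchy-Schwarz inequality, the right-hand side of (\ref{id2}) is at most $C_0U$.
\qed

Call a finite $1$-convex function $\phi$ \emph{admissible} if $E[f]=1$ and $E[1/f]<\infty$. Such a function satisfies
\begin{equation}\label{growth}
|\nabla\phi(x)|\le C_\phi(1+|x|).
\end{equation}
Indeed, by (A) and the Cauchy-Schwarz inequality, $T=I+\nabla\phi$ satisfies
$$\mu(|T|\ge R)^2\le E[1/f]\,\mu(|x|\ge R).$$
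If $T(x)=Re$ with $|e|=1$, monotonicity gives $|T|\ge R/3$ a.e. on the unit ball centered at $x+2e$. This ball has measure at least $c_ne^{-(|x|+3)^2/2}$, and (\ref{growth}) follows.

Consequently the distribution $-\calL\phi$ is a finite measure $a\cdot\mu+\sigma$ of total mass zero. Here $\sigma\ge0$ is singular, and it vanishes exactly when the measure $\nabla^2\phi$ has no singular part. For $t\ge0$ put
$$
M(t)=E[(a-t)^+]+\sigma(\R^n)=\sup\big\{-E[\phi\,\calL\chi]-tE[\chi]:\chi\in C_c^\infty,\ 0\le\chi\le1\big\}.
$$
The second expression shows that $M(t)$ is lower semicontinuous in $\phi$ for the $L^1_{\rm loc}$ topology. Since $E[a]\le0$ and $a=d+\log f$,
\begin{equation}\label{apriori}
E[d]\le E[\log^-f],\qquad M(t)\le M(0)=E[a^-]\le E[\log^-f].
\end{equation}

\begin{proposition}\label{key}
Let $\phi$ be admissible, $0<\alpha\le1/e$ and $\beta\ge e$. Put
$$
\rho=\beta/\alpha,\qquad w=\log\rho,\qquad \calE=E\big[1+f+(\log^-f)^2\,;f\notin(\alpha,\beta)\big].
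$$
Then, for $w\le s<s'<\infty$,
\begin{equation}\label{keyineq}
\int_s^{s'}M(t)\frac{dt}t\le C\sqrt{\rho w}\;E\Big[U\wedge s'\,;U\ge\frac s{C\rho}\Big]+C\rho s'\calE .
\end{equation}
\end{proposition}

\proof
In Steps 1 to 3, $\phi$ is as in Section \ref{stopping}. Set $G=\sqrt{w\alpha\beta}$, so that
$$
\frac G\alpha=\frac{w\beta}G=\sqrt{\rho w},\qquad w\le\sqrt{\rho w}\le\rho,\qquad \max\Big(G,\frac1G,\frac\beta G\Big)\le\rho .
$$

\emph{Step 1: reduction to two terms.} Let $t\ge w$. Since $\{a>t\}\subset O_t$, the first identity in (\ref{cons}) gives
$$
M(t)=E[(t-a)^+;O_t]\le E[t+\log^-f;O_t]\le2t\,\mu(O_t)+\calE .
$$
Integrate the inequality $1\le g_t/G+\log^+(G/g_t)$ over $O_t$. By (\ref{cons}) with $\theta=1$ and Lemma \ref{gain},
\begin{equation}\label{two}
\frac{M(t)}t\le\frac2G\,E[f;O_t]+2\,\omega_t\Big(\log^+\frac G{F_t}\Big)+\calE .
\end{equation}

\emph{Step 2: the exit term.} Put $z=a^*-a$. By Lemma \ref{exit},
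$$
\int_s^{s'}\omega_t\Big(\log^+\frac G{F_t}\Big)dt=E[Q\,;s<a^*\le s'],\qquad Q=z\log^+\frac G{f\,(1+z/2U)} .
$$
On $\{s<a^*\le s'\}$ we have $0\le z\le s'+\log^-f$. The part of this set where $f\notin(\alpha,\beta)$ contributes at most $Cws'\calE$, because $Q\le(s'+\log^-f)(w+\log^-f)$.

Suppose that $\alpha<f<\beta$. Then $Q\le2s'w$, and also
$$
Q\le z\log^+\frac{2U\sqrt{\rho w}}z\le U\sqrt{\rho w}.
$$
Moreover $Q\ne0$ forces $z<2\rho U$, hence $s<a^*=z+d+\log f\le4\rho U$. Therefore
\begin{equation}\label{exitterm}
\int_s^{s'}\omega_t\Big(\log^+\frac G{F_t}\Big)dt\le2\sqrt{\rho w}\,E\Big[U\wedge s';U\ge\frac s{4\rho}\Big]+Cws'\calE .
\end{equation}

\emph{Step 3: the mass term.} Let $\theta=1/(2w)$, $C_1=2C_0+2$, and
$$
S_t=O_t\cap\{\alpha<f<\beta,\ g_t\ge\alpha/e,\ C_1wU<t\}.
$$
On $S_t$ we have $\theta\log(f/g_t)\le1$. Put $\phi_\theta=(1-\theta)\phi+\theta v_t$. If $\La(\phi_\theta)\le2f$ at a point of $S_t$, Lemma \ref{alg} would give $t\le a+2C_0wU\le C_1wU$ there, which is false. So $\La(\phi_\theta)>2f$ on $S_t$, and (\ref{cons}) yields $E[f;O_t]\ge2E[f;S_t]$. Hence
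$$
E[f;O_t]\le2E[f;O_t\setminus S_t]\le2\calE+2\beta\,\mu(O_t\cap\{g_t<\alpha/e\})+2\beta\,\mu(C_1wU\ge t).
$$
Lemma \ref{gain}, with $\alpha$ in place of $G$, and the inequality $F_t\ge f$ give
$$\mu(O_t\cap\{g_t<\alpha/e\})\le\omega_t(\log^+(\alpha/f)).$$
By Lemma \ref{exit}, the integral of the right-hand side over $[s,s']$ is at most
$$E[(s'+\log^-f)\log^+(\alpha/f)]\le Cs'\calE.$$
Thus
$$
\frac1G\int_s^{s'}E[f;O_t]\,dt\le2C_1\sqrt{\rho w}\,E\Big[U\wedge s';U\ge\frac s{C_1w}\Big]+C\rho s'\calE .
$$
Together with (\ref{two}) and (\ref{exitterm}), this proves (\ref{keyineq}) for smooth $\phi$. Adding a constant to $\phi$ changes nothing.

\emph{Step 4: approximation.} Suppose that $\phi_i\to\phi$ in $L^1_{\rm loc}$, that the first and second pointwise derivatives converge a.e., that $E[\La(\phi_i)]=1$, and that $(\log^-\La(\phi_i))^2$ is uniformly integrable. Then $\La(\phi_i)\to f$ in $L^1(\mu)$ by Scheff\'e's lemma. The integrands on the right of (\ref{keyineq}) are upper semicontinuous functions of $U$ and $f$, and they are uniformly integrable along the sequence. The left-hand side is lower semicontinuous. So (\ref{keyineq}) passes from the $\phi_i$ to $\phi$. We use this twice.

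First let $\phi_\eps=P_\eps\phi$. It is smooth, it satisfies (\ref{growth}), and $I+\nabla^2\phi_\eps\ge c_0I$ with $c_0=1-e^{-2\eps}$. In particular $E[\La(\phi_\eps)]=1$. Its derivatives converge a.e. as $\eps\to0$, by the differentiation theorem for measures. Let $\Xi$ be the Alexandrov Hessian of $\phi$, and let $\Sigma\ge0$ be the image under $P_\eps$ of the singular part of $\nabla^2\phi$. Then
$$
\nabla^2\phi_\eps=e^{-2\eps}(P_\eps\Xi+\Sigma),\qquad\nabla\phi_\eps=e^{-\eps}P_\eps\nabla\phi,\qquad-\calL\phi_\eps=P_\eps a+\tr\Sigma .
$$
Adding a nonnegative matrix to the first argument of $\calD$ increases $\calD$ by at most the trace of that matrix. With Jensen's inequality this gives $\log\La(\phi_\eps)\ge P_\eps\log f$. Hence $(\log^-\La(\phi_\eps))^2\le P_\eps[(\log^-f)^2]$, which is uniformly integrable.

It remains to approximate $\phi_\eps$ for fixed $\eps$. Put $q=(1-c_0)|x|^2/2$, so that $\Phi=\phi_\eps+q$ is convex. Let $\Phi_R$ be the supremum of the tangent planes of $\Phi$ at the points of $\{|x|\le R\}$. Choose $C_R$ so large that $\max(\Phi_R,q-C_R)=\Phi$ on this ball. Mollify this maximum with a symmetric kernel of radius $1/R$, and subtract $q$. The resulting function $\phi_{\eps,R}$ is smooth and constant outside a compact set, and $I+\nabla^2\phi_{\eps,R}\ge c_0I$. It satisfies (\ref{growth}) uniformly in $R$, and it tends to $\phi_\eps$ in $C^2_{\rm loc}$. Finally $\log^-\La(\phi_{\eps,R})$ is bounded by a multiple of $1+|x|^2$, uniformly in $R$.
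\qed

Write $b(N)=(N\log eN)^{-1/2}$ for $N\ge1$, and $N_k(f)=\|f\|_k\|1/f\|_k$. The sequence $N_k(f)$ is nondecreasing.

\begin{theorem}\label{finite}
Let $\phi$ be admissible on $\R^n$.
\begin{enumerate}
\item[(i)] If all the $N_k(f)$ are finite, then for $t\ge e^2$,
$$
M(t)\sum_{1\le k\le\log t}b(N_k(f))\le C\,(1+E[\log^-f]).
$$
\item[(ii)] If $\rho^{-1/2}<f<\rho^{1/2}$ a.e., with $\rho\ge e^2$, then $M(t)\le C(\rho)\,t^{-\eps}$ for $t\ge1$, where $\eps=c\,\rho^{-1/2}(\log\rho)^{-3/2}$.
\end{enumerate}
None of the constants depends on $n$.
\end{theorem}

\proof
(i) Put $b_k=b(N_k(f))$. Given $k$, choose
$$
\alpha=e^{-10}/\|1/f\|_k,\qquad\beta=e^{10}\|f\|_k,\qquad s=e^k,\qquad s'=e^{2k}.
$$
Then $\rho=e^{20}N_k(f)$ and $\sqrt{\rho w}\le C/b_k$. The integrand of $\calE$ is at most $2f$ on $\{f\ge\beta\}$ and at most $3/f$ on $\{f\le\alpha\}$. So Markov's inequality gives $\calE\le5\rho e^{-10k}$.

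Call $k$ good if $N_k(f)\le e^{k/4}$ and $k\ge k_0$, where $k_0$ is a large absolute constant. For good $k$ we have $w\le s$ and $s/(C\rho)\ge e^{k/2}$. Since $M$ is nonincreasing, (\ref{keyineq}) gives
$$
k\,b_k\,M(e^{2k})\le C\,E\big[U\,;e^{k/2}\le U\le e^{3k}\big]+Ce^{-k}E[U].
$$
We sum this over the good powers of two which are at most $\frac12\log t$. Each value of $U$ lies in at most three of the intervals $[e^{k/2},e^{3k}]$. The powers of two which are not good satisfy $\sum kb_k\le C$. With (\ref{apriori}) we obtain
$$
M(t)\sum_{2^j\le\frac12\log t}2^jb_{2^j}\le C(1+E[\log^-f]).
$$
Since $b_k$ is nonincreasing, (i) follows.

(ii) Take $\beta=1/\alpha=\sqrt\rho$, so that $\calE=0$, and put $Y(s)=\int_s^\infty M(t)\,dt/t$. Letting $s'\to\infty$ in (\ref{keyineq}) and using (\ref{apriori}), we see that $Y(1)\le C(\rho)$.

As $a\ge U-1-w$, we have $E[U;U\ge r]\le2M(r/4)$ for $r\ge4(1+w)$. Also $M(r)\le Y(r/e)-Y(r)$. So (\ref{keyineq}) gives, for $s\ge C\rho^2$,
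$$
Y(s)\le C\sqrt{\rho w}\,\big(Y(s/C\rho)-Y(s)\big),
$$
that is, $Y(s)\le(1-c/\sqrt{\rho w})\,Y(s/C\rho)$. Iterating, $Y(s)\le C(\rho)s^{-\eps}$. We conclude with $M(t)\le Y(t/e)$ for $t\ge e$, and with (\ref{apriori}) for smaller $t$.
\qed

\section{The Monge-Amp\`ere equation}\label{equation}

We now return to an arbitrary abstract Wiener space.

\begin{theorem}\label{main}
Let $K,L$ be probability densities on $(W,\mu)$ which satisfy {\rm(\ref{cond})}, and let $T$ be the optimal map from $K\cdot\mu$ to $L\cdot\mu$. Then $T=I_W+\nabla\phi$, where $\phi$ is $1$-convex,
$$
\phi\in\DD_{2,1}\cap\DD_{1,2},\qquad\calL\phi\in L^1(\mu),
$$
and, $\mu$-almost surely,
$$
L\circ T\;\dett(I_H+\nabla^2\phi)\exp\Big\{-\calL\phi-\frac12|\nabla\phi|_H^2\Big\}=K .
$$
If $1/\kappa\le K,L\le\kappa$, then moreover $\phi\in\DD_{p,2}$ and $\calL\phi\in L^p(\mu)$ for
$$
p=1+c\,\kappa^{-2}(1+\log\kappa)^{-3/2},
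$$
and $\|\nabla^2\phi\|_p+\|\calL\phi\|_p$ is bounded in terms of $\kappa$ alone. The same assertions hold for $T^{-1}$, with $K$ and $L$ exchanged.
\end{theorem}

\proof
The sequence $N_k$ is nondecreasing, so (\ref{cond}) implies that every $N_k$ is finite. Put $K_n=E[K|V_n]$ and $L_n=E[L|V_n]$. Let $\phi_n$ be the potential given by (A) for these densities on $\R^n$, and regard it as a function on $W$. Then $T_n=I_W+\nabla\phi_n$ maps $K_n\cdot\mu$ to $L_n\cdot\mu$. We denote by $a_n,d_n,f_n,M_n$ the quantities attached to $\phi_n$.

\emph{Step 1: uniform integrability.} By (A), $f_n=K_n/L_n\circ T_n$, so $E[f_n]=1$. The Cauchy-Schwarz inequality and the identity $E[K_n\,\chi\circ T_n]=E[L_n\chi]$ give
$$
E[f_n^k]^2\le E[K_n^{2k-1}]\,E[L_n^{1-2k}],\qquad E[f_n^{-k}]^2\le E[K_n^{-2k-1}]\,E[L_n^{2k+1}].
$$
By Jensen's inequality, $N_k(f_n)\le\bar N_k:=N_{2k+1}^{1+1/(2k)}$. For each $k$, either $\bar N_k\le eN_{2k+1}$ or $b(N_{2k+1})\le e^{-k}$. Since $b(N_k)$ is nonincreasing, (\ref{cond}) implies $\sum_kb(\bar N_k)=\infty$.

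Theorem \ref{finite}(i) now shows that $\sup_nM_n(t)\to0$ as $t\to\infty$. Hence the $\phi_n$ have no singular second derivatives, and $(a_n^+)$ is uniformly integrable. We normalize $\phi_n$ by $E[\phi_n]=0$. The sequence $(\log f_n)$ is bounded in $L^2(\mu)$, and $a_n=d_n+\log f_n$ with $d_n\ge0$. So $(a_n)$ and $(d_n)$ are uniformly integrable. By (\ref{elem}), so is $(\|\nabla^2\phi_n\|_{HS})$. By the Poincar\'e inequality, $(\phi_n)$ is bounded in $\DD_{2,1}$.

\emph{Step 2: convergence of the maps.} Let $T=I_W+\xi$ be given by (B). The couplings $\gamma_n=(I_W\times T_n)(K_n\cdot\mu)$ are tight, because their marginals converge in total variation. Since $\pi_n$ contracts $H$,
\begin{equation}\label{cost}
E[K_n|\nabla\phi_n|_H^2]\le d_H^2(K\cdot\mu,L\cdot\mu)=E[K|\xi|_H^2].
\end{equation}
The cost is lower semicontinuous, so every cluster point of $(\gamma_n)$ is optimal. By uniqueness, $\gamma_n$ converges weakly to $(I_W\times T)(K\cdot\mu)$.

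Test this convergence against $|\arctan\langle e_i,y-x\rangle-u(x)|$, where $u\in C_b(W)$ approximates $\arctan(\xi,e_i)_H$ in $L^1(K\cdot\mu)$. As $K_n\to K$ in $L^1(\mu)$ and $K>0$, we find that $(\nabla\phi_n,e_i)_H\to(\xi,e_i)_H$ in probability for every $i$. Hence $\sqrt{K_n}\,\nabla\phi_n\to\sqrt K\,\xi$ weakly in $L^2(\mu,H)$, and strongly by (\ref{cost}). Thus $\nabla\phi_n\to\xi$ in probability, in the norm of $H$.

For $u\in C_b(W)$ we have $u\circ T_n\to u\circ T$ in probability, while
$$
E[K_n\,|L_n-u|\circ T_n]\le\|L\|_2\|L_n-u\|_2,\qquad E[K\,|L-u|\circ T]\le\|L\|_2\|L-u\|_2 .
$$
Choosing $u$ close to $L$ in $L^2(\mu)$, we see that $L_n\circ T_n\to L\circ T$ in probability. Therefore $\log f_n\to\log(K/L\circ T)$ in $L^1(\mu)$.

\emph{Step 3: the second derivatives.} By the Dunford-Pettis theorem, which holds for Hilbert-valued functions, $(\phi_n,\nabla^2\phi_n,a_n)$ has a subsequence converging weakly in
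$$\DD_{2,1}\times L^1(\mu,H\otimes H)\times L^1(\mu).$$
By Mazur's lemma, suitable convex combinations of its tails converge in norm and almost surely. Each $\phi_n$ belongs to $\DD_{1,2}$, by truncation and mollification on $\R^n$. So the limit $\phi$ is $1$-convex and lies in $\DD_{2,1}\cap\DD_{1,2}$, and $\nabla\phi=\xi$. The limit $a$ of the combinations of the $a_n$ is the distribution $-\calL\phi$, which is therefore integrable.

Take the same convex combinations in the identity
$$\calD(\nabla^2\phi_n,\nabla\phi_n)=a_n-\log f_n.$$
Since $\calD$ is convex and lower semicontinuous, we get $\calD(\nabla^2\phi,\nabla\phi)\le a-\log(K/L\circ T)$. In other words,
\begin{equation}\label{super}
\La(\phi)\ge K/L\circ T\quad\text{a.s.}
\end{equation}

\emph{Step 4: equality.} Here we use the Fatou argument of \cite[Section 7]{FU1}. The function $\tilde\phi_n=E[\phi|V_n]$ is $1$-convex on $\R^n$, so $E[\La(\tilde\phi_n)]\le1$ by (A). We have
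$$
\nabla\tilde\phi_n=\pi_nE[\nabla\phi|V_n],\quad\nabla^2\tilde\phi_n=\pi_nE[\nabla^2\phi|V_n]\pi_n,\quad\calL\tilde\phi_n=E[\calL\phi|V_n].
$$
These converge almost surely, by the martingale convergence theorem, and $\dett$ is continuous for the Hilbert-Schmidt norm. Hence $\La(\tilde\phi_n)\to\La(\phi)$ a.s. and $E[\La(\phi)]\le1$. The right-hand side of (\ref{super}) has expectation one, so (\ref{super}) is an equality.

\emph{Step 5: bounded densities.} If $1/\kappa\le K,L\le\kappa$, then $\kappa^{-2}\le f_n\le\kappa^2$. Apply Theorem \ref{finite}(ii) with $\rho=e^2\kappa^4$, and let $p=1+\eps/2$. Then
$$
E[(a_n^+)^p]=p(p-1)\int_0^\infty t^{p-2}M_n(t)\,dt
$$
is bounded in terms of $\kappa$. As $|a_n-d_n|\le2\log\kappa$, the same holds for the $L^p$ norms of $a_n$, $d_n$ and $\|\nabla^2\phi_n\|_{HS}$. Step 3 can then be carried out in $L^p$.

Finally, $T^{-1}$ is the optimal map from $L\cdot\mu$ to $K\cdot\mu$, and the hypotheses are symmetric.
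\qed

\remark Step 4 shows that the subsolution $\liminf_n\La(E[\phi|V_n])$ of \cite[Section 7]{FU1} is a limit and equals $\La(\phi)$. Its expectation is one, which was the condition needed there to obtain a solution.
\medskip

Since $\calL\phi$ has no singular part, we also get the exact defect in Talagrand's inequality.

\begin{corollary}
If $K=1$ and {\rm(\ref{cond})} holds, then
$$
E[L\log L]=\frac12\,d_H^2(\mu,L\cdot\mu)-E\big[\log\dett(I_H+\nabla^2\phi)\big].
$$
\end{corollary}

\proof
We have $E[L\log L]=E[\log L\circ T]=-E[\log\La(\phi)]$ and $E[\calL\phi]=0$.
\qed

\section{Sharpness of the moment condition}\label{sharp}

\begin{theorem}\label{example}
Let $\dim W\ge2$, and let $A_k,B_k\ge1$ be nondecreasing sequences with $\sum_k(A_kB_k)^{-1/2}<\infty$. There is a probability density $L$ with
$$\|L\|_k\le CA_k,\qquad\|1/L\|_k\le CB_k\qquad(k\ge1),$$
such that the potential of the optimal map from $\mu$ to $L\cdot\mu$ is not in $\DD_{1,2}$.
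\end{theorem}

\proof
It is enough to work on $\R^2$, since the other coordinates can be left fixed.

\emph{The parameters.} For $j\ge0$ put $\tilde A_j=\inf_kA_ke^{j/4k}$, and define $\tilde B_j$ in the same way. These sequences are nondecreasing, and consecutive terms have ratio at most $e^{1/4}$. With $u_k=(A_kB_k)^{-1/2}$, monotonicity gives
$$
(\tilde A_j\tilde B_j)^{-1/2}\le\sup_ku_ke^{-j/8k}\le\sum_{i\ge0}u_{2^i}\,e^{-j/2^{i+4}} .
$$
The sum over $j$ is at most $C\sum_i2^iu_{2^i}$, which is finite. Define
$$
\alpha_j=\frac{\tilde A_0}{8\tilde A_j},\qquad\beta_j=\frac{8\tilde B_j}{\tilde B_0},\qquad G_j=\sqrt{\alpha_j\beta_j},\qquad\kappa_j=\sqrt{\beta_j/\alpha_j}.
$$
Then $G_0=1$, $3/4\le G_{j+1}/G_j\le4/3$, $\kappa_j\ge8$ and $\sum_j1/\kappa_j<\infty$. Put
$$
Q_j=\diag(2^j,2^{-j}G_j),\qquad Q_j'=\diag(2^j,2^{-j-1}G_{j+1}).
$$
The matrix $Q_j$ is a convex combination of $Q_j'$ and $\diag(2^j,2^{-j}\beta_j)$, in which $Q_j'$ has weight at least $1-1/\kappa_j$. In turn $Q_j'$ is a convex combination of $Q_{j+1}$ and $\diag(2^{j+1}\alpha_j/G_{j+1},2^{-j-1}G_{j+1})$, in which $Q_{j+1}$ has weight between $\frac12(1-3/\kappa_j)$ and $\frac12$. Along each of these two segments only one diagonal entry varies, the matrices are positive definite, and the determinant stays in $[\alpha_j,\beta_j]$.

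\emph{The construction.} Suppose that a function has constant Hessian $Q$ on a bounded open set $O$, and that $Q$ lies inside such a segment, along which the $i$-th entry varies. Let $\theta$ be the weight of an endpoint $Q^*$. Choose a smooth $1$-periodic function $h$ such that $Q+h''e_i\otimes e_i$ stays in the segment and equals $Q^*$ on an interval of length close to $\theta$. Add $r^2\zeta(x)h(x_i/r)$ to the function, where $\zeta\in C_c^\infty(O)$ takes values in $[0,1]$ and equals $1$ on most of $O$. For small $r$ the perturbation is uniformly small and the new Hessian is as close as we wish to the segment. It equals $Q^*$ on an open set $O'\Subset O$, which we may choose with $|O'|/|O|$ at most $\theta$ and as close to $\theta$ as we wish.

Start from $u_0=|x|^2/2$ and the unit disc $\Omega_0$, and perform this operation twice at each stage. We obtain smooth convex functions $u_j$, converging uniformly to a convex function $u$, and open sets $\Omega_{j+1}\Subset\Omega_j$, with the following properties:
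\begin{itemize}
\item $\nabla^2u_j=Q_j$ on $\Omega_j$, and $u_{j+1}-u_j\in C_c^\infty(\Omega_j)$;
\item $\frac12(1-5/\kappa_j)\le|\Omega_{j+1}|/|\Omega_j|\le\frac12$;
\item on $\Omega_j\setminus\Omega_{j+1}$, $\nabla^2u=\nabla^2u_{j+1}$ is positive definite, with determinant in $[\alpha_j/2,2\beta_j]$.
\end{itemize}
The function $u$ is smooth outside the compact null set $S=\bigcap_j\Omega_j$. Since $u_j-u_0$ has compact support in $\Omega_0$, both $\partial_1^2u_j$ and $\det\nabla^2u_j$ have integral $|\Omega_0|$ over $\Omega_0$. Hence
\begin{align*}
\int_{\Omega_0\setminus S}\partial_1^2u&=|\Omega_0|-\lim_j2^j|\Omega_j|<|\Omega_0|,\\
\int_{\Omega_0\setminus S}\det\nabla^2u&=|\Omega_0|-\lim_jG_j|\Omega_j|=|\Omega_0| .
\end{align*}
The measure $\partial_1^2u$ gives mass $|\Omega_0|$ to $\Omega_0$. By the first line it charges $S$, so $u-u_0\notin\DD_{1,2}$.

\emph{The density.} Outside $S$ the Hessian of the convex function $u$ is positive definite, so $T=\nabla u$ is injective there. It is the identity outside $\Omega_0$. By the second line above, it maps $\Omega_0\setminus S$ onto a subset of $\Omega_0$ of full measure. Thus $T$ is the optimal map from $\mu$ to $L\cdot\mu$, where $L>0$ a.e., $L=1$ outside $\Omega_0$, and
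$$
c/\beta_j\le L\circ T\le C/\alpha_j\quad\text{on }\Omega_j\setminus\Omega_{j+1}.
$$
Now $1/\alpha_j\le8A_ke^{j/4k}$, $\beta_j\le8B_ke^{j/4k}$ and $\beta_j\le8e^{j/4}$. Therefore
\begin{align*}
E[L^k]&=E[(L\circ T)^{k-1}]\le1+(CA_k)^k\sum_j2^{-j}e^{j/4},\\
E[L^{-k}]&=E[(L\circ T)^{-k-1}]\le1+(CB_k)^k\sum_j2^{-j}e^{j/2},
\end{align*}
and both series converge.
\qed

\begin{corollary}
Let $\dim W\ge2$ and $p,q>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] for every probability density $L$ such that $E[\exp\eps(L^p+L^{-q})]<\infty$ for some $\eps>0$, the potential of the optimal map from $\mu$ to $L\cdot\mu$ is a strong solution of the Monge-Amp\`ere equation;
\item[(ii)] $1/p+1/q\le2$.
\end{enumerate}
\end{corollary}

\proof
The integrability condition in (i) is equivalent to $\|L\|_k=O(k^{1/p})$ and $\|1/L\|_k=O(k^{1/q})$. Under (ii) we get $N_k=O(k^2)$. Since $\sum_k k^{-1}(\log ek)^{-1/2}=\infty$, Theorem \ref{main} applies. If (ii) fails, apply Theorem \ref{example} with $A_k=k^{1/p}$ and $B_k=k^{1/q}$.
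\qed

\end{document}
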